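\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, latexsym}

\newcommand{\aec}{{\mathcal K}}
\newcommand{\monst}{{\mathfrak C}}
\newcommand{\fam}{{\mathcal F}}
\newcommand{\ksst}{\prec_{\aec}}
\newcommand{\lsn}{\mathrm{LS}(\aec)}
\newcommand{\gaS}{\textnormal{ga-S}}
\newcommand{\lamsub}{\mathrm{Sub}_{\leq\lambda}(M)}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cof}{\mathrm{cf}}
\newcommand{\rml}{\mathrm{RM}^{\lambda}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hspace{3mm}$\Box$\par\medskip}

\begin{document}

\title{\Large STABILITY TRANSFER FOR TAME ABSTRACT ELEMENTARY CLASSES WITHOUT RANKS OR SPLITTING}
\author{Claude}
\date{Autonomous unpublished manuscript}
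\maketitle

\begin{abstract}
We give a short, self-contained proof of Lieberman's upward stability transfer theorem for tame abstract elementary classes that are stable in some $\lambda$ with $\lambda^{\aleph_0}>\lambda$. The proof consists of one counting step and one chain of length $\omega$, and uses no ranks, splitting or universal extensions. It streamlines an argument given for $\lambda=\aleph_0$ by Baldwin, Kueker and VanDieren.
\end{abstract}

\section{\large\textnormal{INTRODUCTION}}

A countable first-order theory that is stable in $\aleph_0$ is stable in every infinite cardinal \cite{morley}. In an abstract elementary class (AEC) there are no formulas to count, and results of this kind are harder to come by, even when the class is tame. Grossberg and VanDieren \cite{grva} showed that in a tame AEC, stability in a large enough $\lambda$ gives stability in each $\mu$ with $\mu^\lambda=\mu$. Baldwin, Kueker and VanDieren (Theorem 2.1 in \cite{bkv}) showed that an $\aleph_0$-tame AEC with countable L\"owenheim--Skolem number is stable in a cardinal of uncountable cofinality once it is stable in all smaller ones.

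Our subject is Lieberman's generalization of the second result (Theorem 5.10 in \cite{lieb}). Suppose that $\aec$ is $\chi$-tame and $\lambda$-stable, where $\lambda\geq\chi\geq\lsn$ and $\lambda^{\aleph_0}>\lambda$. The theorem says that if $\cof(\mu)>\lambda$ and $\aec$ is stable in cofinally many cardinals below $\mu$, then $\aec$ is $\mu$-stable.

We know of two earlier routes to this theorem. Lieberman defines a Morley-like rank on Galois types and proves a quasi-unique extension property for it. He then shows by a tree construction that the rank is ordinal-valued, and counts types by their ranks. The other route goes through Shelah's notion of splitting \cite{sh394}. It is taken in Section 3 of \cite{bkv} for successor $\mu$, by Vasey for limit $\mu$ (see 5.5 in \cite{vafork} and Section 4 of \cite{vastab}), and by Zambrano for metric classes (Theorem 3.1 in \cite{zam}). Splitting has the advantage of not needing $\lambda^{\aleph_0}>\lambda$, a hypothesis that we, like Lieberman, do use. It rests, however, on three preliminary theorems: the existence of universal extensions, the local character of splitting (proved with a transfinite tree of embeddings), and the uniqueness of nonsplitting extensions.

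We show here that neither apparatus is needed. Given more than $\mu$ types over a model of size $\mu$, we delete, all at once, those with a restriction that has at most $\mu$ extensions. Only $\mu$ types are lost, so every small restriction of a surviving type has more than $\mu$ surviving extensions. The restrictions of the survivors to a suitable $\omega$-chain then form a $\lambda$-branching tree, which contradicts $\lambda$-stability.

The closest earlier argument is the proof of Theorem 2.1 in \cite{bkv}, itself adapted from Morley's, and we owe to it the idea of following types with more than $\mu$ extensions. The use of a $\lambda$-branching tree of height $\omega$ comes from the proof of Theorem 4.4 in \cite{lieb}. The deletion is the classical passage to condensation points in the Cantor--Bendixson theorem. Our contribution is to observe that this one step replaces Claims 2.2--2.4 of \cite{bkv} and gives $\lambda$-fold branching where they give binary branching, so that the full theorem follows with no rank theory.

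\section{\large\textnormal{PRELIMINARIES}}

The setting is that of \cite{lieb}, and \cite{baldwinbk} is a general reference. Throughout, $(\aec,\ksst)$ is an AEC with amalgamation and joint embedding, and we work in a monster model $\monst$. Thus models are strong submodels of $\monst$ of smaller cardinality, and any isomorphism between two of them extends to an automorphism of $\monst$. We write $\aec_\lambda$ for the class of models of size $\lambda$, and $\lamsub$ for $\{N\ksst M : |N|\leq\lambda\}$. If $\lambda\geq\lsn$, the L\"owenheim--Skolem and coherence axioms give any $\lambda$ members of $\lamsub$ a common strong extension in $\lamsub$.

A {\it (Galois) type} over $M$ is an orbit of the group of automorphisms of $\monst$ fixing $M$ pointwise, and $\gaS(M)$ is the set of these orbits. For $N\ksst M$ and $q\in\gaS(M)$, the restriction $q\restr N$ is the type over $N$ of any realization of $q$. For $X\subseteq\gaS(M)$ we put $X\restr N=\{q\restr N : q\in X\}$.

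\begin{defn}
\begin{enumerate}
\item $\aec$ is {\it $\lambda$-stable} if $|\gaS(M)|\leq\lambda$ for all $M\in\aec_\lambda$. (Equality then holds, since distinct elements of $M$ have distinct types over $M$.)
\item $M$ is {\it saturated} if it realizes every type over every $N\ksst M$ with $|N|<|M|$.
\item {\it Types over $M$ are $\chi$-tame} if any two distinct types over $M$ have distinct restrictions to some $N\ksst M$ with $|N|\leq\chi$. The class $\aec$ is {\it $\chi$-tame} if this holds for every $M$, and {\it weakly $\chi$-tame} if it holds for every saturated $M$.
\end{enumerate}
\end{defn}

Each form of $\chi$-tameness clearly persists when $\chi$ is increased. We need one elementary fact about types, which is also used in \cite{bkv} and \cite{lieb}. It is due to Shelah (1.10 in \cite{sh394}; see Theorem 11.1 in \cite{baldwinbk}), and we include the standard proof.

\begin{lemma}\label{limit}
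Let $N_0\ksst N_1\ksst\cdots$ be an $\omega$-chain with union $N_\omega$, and let $p_n\in\gaS(N_n)$ satisfy $p_{n+1}\restr N_n=p_n$ for all $n$. Then some type over $N_\omega$ extends every $p_n$.
\end{lemma}
\begin{pf}
Let $a_n$ realize $p_n$, and let $g_n$ be an automorphism of $\monst$ that fixes $N_n$ pointwise and sends $a_{n+1}$ to $a_n$. Put $h_0=\mathrm{id}$ and $h_{n+1}=h_n\circ g_n$. Then $h_n(a_n)=a_0$, and $h_{n+1}$ agrees with $h_n$ on $N_n$. By the chain axioms, $\bigcup_n (h_n\restr N_n)$ is an isomorphism of $N_\omega$ onto a strong submodel of $\monst$, so it extends to an automorphism $h$. Now $h^{-1}\circ h_n$ fixes $N_n$ pointwise and sends $a_n$ to $h^{-1}(a_0)$. Hence $h^{-1}(a_0)$ realizes every $p_n$.
\end{pf}

\section{\large\textnormal{A BOUND ON THE NUMBER OF TYPES}}

Call a family $\fam$ of strong submodels of $M$ a {\it $\lambda$-cover} of $M$ if every subset of $M$ of size at most $\lambda$ is contained in a member of $\fam$. All of the work is in the following bound.

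\begin{thm}\label{bound}
Let $\aec$ be $\lambda$-stable, where $\lambda\geq\lsn$ and $\lambda^{\aleph_0}>\lambda$. Let $M\in\aec_\mu$ with $\mu\geq\lambda$, and suppose that types over $M$ are $\lambda$-tame. If $M$ has a $\lambda$-cover $\fam$ such that $|\fam|\leq\mu$ and $|\gaS(P)|\leq\mu$ for all $P\in\fam$, then $|\gaS(M)|\leq\mu$.
\end{thm}
\begin{pf}
Suppose that $|\gaS(M)|>\mu$.

\smallskip
Step 1: For each $P\in\fam$ and each $p\in\gaS(P)$ that has at most $\mu$ extensions in $\gaS(M)$, delete those extensions from $\gaS(M)$. There are at most $\mu$ pairs $(P,p)$, so at most $\mu$ types are deleted. The set $X$ of remaining types is therefore nonempty. Moreover,
\begin{equation}\tag{$*$}
\text{if $q\in X$ and $N\in\lamsub$, then $q\restr N$ has more than $\mu$ extensions in $X$.}
\end{equation}
Indeed, take $P\in\fam$ containing $N$, so that $N\ksst P$ by coherence. As $q$ was not deleted, $q\restr P$ has more than $\mu$ extensions in $\gaS(M)$. All of them extend $q\restr N$, and at most $\mu$ of them were deleted.

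\smallskip
Step 2: We choose strong submodels $N_0\ksst N_1\ksst\cdots$ of $M$, each of size $\lambda$, so that every type in $X\restr N_n$ has at least $\lambda$ extensions in $X\restr N_{n+1}$. The first is arbitrary. Given $N_n$, the set $X\restr N_n$ has at most $\lambda$ members, by $\lambda$-stability. For each member, use $(*)$ to pick $\lambda$ distinct extensions in $X$. This makes $\lambda$ types in all. For each pair of them, tameness gives a model in $\lamsub$ over which they differ. Let $N_{n+1}\in\lamsub$ be a common strong extension of $N_n$ and these models. The types we picked have distinct restrictions to $N_{n+1}$, as required.

\smallskip
It follows that there are at least $\lambda^{\aleph_0}$ sequences $(p_n)_{n<\omega}$ with $p_n\in X\restr N_n$ and $p_{n+1}\restr N_n=p_n$. By Lemma~\ref{limit}, each is the sequence of restrictions of some type over $N_\omega=\bigcup_n N_n$. Hence $|\gaS(N_\omega)|\geq\lambda^{\aleph_0}>\lambda$. Since $N_\omega\in\aec_\lambda$, this contradicts $\lambda$-stability.
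\end{pf}

\section{\large\textnormal{TRANSFER RESULTS}}

To obtain Lieberman's theorem, it remains only to name a cover.

\begin{thm}[Theorem 5.10 in \cite{lieb}]\label{main}
Let $\aec$ be $\chi$-tame and $\lambda$-stable, where $\lambda\geq\chi\geq\lsn$ and $\lambda^{\aleph_0}>\lambda$. Suppose that $\cof(\mu)>\lambda$ and that, for some $\kappa<\mu$, the class $\aec$ is stable in a set of cardinals cofinal in $[\kappa,\mu)$. Then $\aec$ is $\mu$-stable.
\end{thm}
\begin{pf}
Let $M\in\aec_\mu$, and enumerate it as $\{a_\beta:\beta<\mu\}$. For each $\alpha<\mu$ there is a cardinal $\nu$ with $|\alpha|+\lambda\leq\nu<\mu$ in which $\aec$ is stable. Choose $M_\alpha\ksst M$ of size $\nu$ containing $\{a_\beta:\beta<\alpha\}$. Then $|\gaS(M_\alpha)|\leq\mu$. Since $\cof(\mu)>\lambda$, the family $\{M_\alpha:\alpha<\mu\}$ is a $\lambda$-cover of $M$. By Theorem~\ref{bound}, $|\gaS(M)|\leq\mu$.
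\end{pf}

Stability in the cardinals $\nu$ was used only to ensure that there are at most $\mu$ types over each model of size $\nu$. As in \cite{lieb}, this weaker assumption therefore suffices.

\begin{rmk}
Theorem 5.8 in \cite{lieb} is a variant in which the stability and arithmetic hypotheses on $\lambda$ are replaced by $\lambda$-total transcendence, the assumption that the rank $\rml$ is ordinal-valued. For that variant, Step 2 can be omitted. By the definition of $\rml$, a type over a model of size at most $\lambda$ has rank at least $\alpha+1$ if it has more than $\lambda$ extensions of rank at least $\alpha$ over a single model, and the rank of $q\in\gaS(M)$ is the least rank of $q\restr N$ for $N\in\lamsub$. So if $\alpha$ is the least rank of a member of $X$, then $(*)$ shows that every member of $X$ has rank at least $\alpha+1$, a contradiction.
\end{rmk}

A different cover gives the other transfer result for tame classes in \cite{lieb}, Proposition 5.3, which is also a case of the theorem of \cite{grva} mentioned in the introduction.

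\begin{cor}
Let $\aec$, $\chi$ and $\lambda$ be as in Theorem~\ref{main}. Then $\aec$ is stable in every infinite $\mu$ with $\mu^\lambda=\mu$.
\end{cor}
\begin{pf}
For $M\in\aec_\mu$, apply Theorem~\ref{bound} to the family of all strong submodels of $M$ of size $\lambda$. There are at most $\mu^\lambda=\mu$ of them, each carrying at most $\lambda$ types.
\end{pf}

\section{\large\textnormal{WEAKLY TAME AECS}}

The derivation of total transcendence from stability in \cite{lieb} requires full tameness. The transfer theorem for weakly tame classes given there (Theorem 6.3) therefore takes total transcendence as a hypothesis. Theorem~\ref{bound} asks for tameness only over the model whose types are being counted, so we may assume stability instead.

\begin{cor}
Let $\aec$ be weakly $\chi$-tame and $\lambda$-stable, where $\lambda\geq\chi\geq\lsn$ and $\lambda^{\aleph_0}>\lambda$. If $\cof(\mu)>\lambda$ and each model of size $\mu$ has a saturated strong extension of size $\mu$, then $\aec$ is $\mu$-stable.
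\end{cor}
\begin{pf}
Passing to a strong extension does not decrease the number of types, so it is enough to consider a saturated $M=\{a_\beta:\beta<\mu\}$ of size $\mu$. Types over $M$ are then $\lambda$-tame. For $\alpha<\mu$, choose $M_\alpha\ksst M$ of size $|\alpha|+\lambda$ containing $\{a_\beta:\beta<\alpha\}$. These models form a $\lambda$-cover of $M$. Every type over $M_\alpha$ is realized in $M$, so $|\gaS(M_\alpha)|\leq\mu$, and Theorem~\ref{bound} applies.
\end{pf}

For successor cardinals, the splitting argument in Section 3 of \cite{bkv} already transfers stability in weakly tame classes, with no arithmetic hypothesis.

\end{document}
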